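\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\Lk{\mathop{\mathrm{Lk}}\nolimits}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof\ }}
  {\unskip\hbox{}\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:\hskip 0.5em}}
  {\unskip\hbox{}\hfill$\Box$\par\bigskip}

\title{Highly arc-transitive digraphs -- locally finite primitive examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
DeVos, Mohar and \v{S}\'amal [Highly arc-transitive digraphs -- structure and counterexamples,
Combinatorica (2015)] found locally finite highly arc-transitive digraphs whose reachability relation
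is universal. We construct infinite, locally finite, highly arc-transitive digraphs with the much
stronger property that the automorphism group is primitive on vertices. The primitive examples known
before, which go back to Evans, have infinite in-degree. Our digraphs have one end, as all such
digraphs must, and they exist for infinitely many degrees. The set of all possible degrees is not
determined.
\end{abstract}

\section{Introduction}

All digraphs in this paper are loopless, and all groups act on the left. An \emph{$s$-arc} of a
digraph $D$ is a directed walk $(v_0,v_1,\dots,v_s)$. We call $D$ \emph{$s$-arc transitive} if
$\Aut(D)$ has a single orbit on $s$-arcs, and \emph{highly arc-transitive} if this holds for all
$s\ge0$. A digraph is \emph{locally finite} if its in-degrees and out-degrees are finite.

The systematic study of infinite highly arc-transitive digraphs was begun by Cameron, Praeger and
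Wormald~\cite{CPW}. The first examples that come to mind, such as regular directed trees, are arranged
in levels indexed by the integers, with each arc going up one level. This is known as
\emph{property~Z}. A recurring theme since~\cite{CPW} has been to ask how much of this layered
structure is forced in the locally finite case.

One measure is the \emph{reachability relation}, the equivalence relation on arcs generated by
sharing a head or sharing a tail. It is \emph{universal} if it has just one class, which is
impossible under property~Z. DeVos, Mohar and \v{S}\'amal~\cite[Theorem~2.1]{DMS} answered a question
from~\cite{CPW} by constructing, for each composite $d$, a highly arc-transitive digraph with all in-
and out-degrees equal to $d$ and with universal reachability relation. The two degrees have to be
equal~\cite{Praeger}, and they cannot be prime~\cite{CPW,Malnic}. For later work on property~Z and on
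prime degrees, see M\"oller, Poto\v{c}nik and Seifter~\cite{MPS}.

The digraphs of~\cite{DMS} still break up into blocks. Their vertices are the edges of a tree, and
the stars centred in one colour class of that tree form an invariant partition. The strongest way to
rule out such structure is to require $D$ to be \emph{primitive}, meaning that the only
$\Aut(D)$-invariant equivalence relations on $V(D)$ are equality and the universal relation.
Evans~\cite{Evans} constructed a primitive highly arc-transitive digraph with finite out-degree, and
such digraphs were studied further by Amato and Evans~\cite{AE}. In these examples, however, the
in-degree is infinite.

Finite digraphs show how poorly the two conditions fit together. Apart from directed cycles, the first
finite primitive $2$-arc transitive digraphs were found only in 2017, by Giudici, Li and
Xia~\cite{GLX}. No $3$-arc transitive ones are known, and it is an open problem whether $s$ is bounded
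for finite primitive $s$-arc transitive digraphs~\cite{GX,LSWX}. The corresponding question for
locally finite digraphs is the following; as far as we know, it has not been answered.

\begin{question}\label{q:primitive}
Is there an infinite, locally finite, highly arc-transitive digraph that is primitive?
\end{question}

We show that there is one (Theorem~\ref{main}). Since primitivity makes the reachability relation
universal, this strengthens the existence theorem of~\cite{DMS}, though for a smaller set of degrees.

No tree-like construction can work here, because any such digraph has only one end
(Section~\ref{ends}). We therefore work in a two-dimensional complex $X$ built from squares. The
vertices of $X$ are \emph{points}, which will be the vertices of the digraph, and \emph{hubs} of two
types. An arc leaves its tail through a hub of type~1 and reaches its head through a hub of type~2.
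The hubs of the two types at a point can be permuted independently, and this is the source of high
arc-transitivity. On the other hand, each hub permutes its own points primitively, and two hubs of
different types with one common point always have a second one. This is the source of primitivity.

Section~\ref{result} states the theorem and lists what we need from the link of a hub. That link is
constructed in Section~\ref{link}, using the small cancellation theorem of Ol'shanskii~\cite{Ol} in
the form due to Minasyan~\cite{Min}. The complex is built in Section~\ref{complex} and the digraph in
Section~\ref{digraph}.

Several of our tools are adapted from elsewhere. Growing a complex with prescribed links outwards from
a vertex is the method of Ballmann and Brin~\cite{BB}, and extending automorphisms one vertex at a time
follows Lazarovich~\cite{Laz}. Groups defined by their local actions come from Burger and
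Mozes~\cite{BM}, and Smith~\cite{Smith} used them to build primitive groups on trees. The role of
factorizations of vertex stabilizers in $s$-arc transitivity is familiar from~\cite{GX}.

\section{Primitive highly arc-transitive digraphs}
\label{result}

Our main result gives a positive answer to Question~\ref{q:primitive}.

\begin{theorem}\label{main}
There is an infinite, locally finite, highly arc-transitive digraph that is primitive. More precisely,
let $d=30^4$, or let $d=((n-1)!)^4$ where $n\ge6$ and $n\equiv2\pmod 4$. Then there is such a digraph
with all in-degrees and all out-degrees equal to~$d$. It has universal reachability relation and
exactly one end.
\end{theorem}

For the rest of the paper we fix integers $n$ and $r$ such that
\[
 n\ge6,\quad n\equiv2\ (\mathrm{mod}\ 4),\quad r=n,
 \qquad\text{or}\qquad n=6,\quad r=24 .
\]
We put $\delta=n!\,(n-1)!/r^2$. The degree of our digraph will be $(n\delta)^2=(n!/r)^4$.

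The basic ingredient is an undirected graph $Y$ together with a group $F$ acting on it. We write
$N(v)$ for the neighbourhood of a vertex $v$ of $Y$, and $K_v$ for the subgroup of $F$ that fixes
$\{v\}\cup N(v)$ pointwise. For a relation $\Delta$ we write $\Delta(v)=\{z:(v,z)\in\Delta\}$.

\begin{proposition}\label{prop:link}
There exist a countable, connected, triangle-free, $n$-regular graph $Y$, a group $F$ acting on $Y$ by
automorphisms, and a symmetric relation $\Delta$ on $V(Y)$ with the following properties.
\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item\label{Y1} $F$ is primitive on $V(Y)$.
\item\label{Y2} Let $vw$ and $v'w'$ be edges. Given a bijection $N(v)\to N(v')$ sending $w$ to $w'$
and a bijection $N(w)\to N(w')$ sending $v$ to $v'$, some element of $F$ induces both.
\item\label{Y3} $K_v$ fixes no vertex outside $\{v\}\cup N(v)$.
\item\label{Y4} $\Delta$ is a single $F$-orbit of ordered pairs, and $|\Delta(v)|=\delta$. If
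$(v,z)\in\Delta$ and $w\in N(v)$, then $z$ has distance at least $3$ from $v$, and $(w,z)\notin\Delta$.
\item\label{Y5} If $(v,z)\in\Delta$, then the stabilizer of $z$ in $K_v$ is transitive on $N(z)$.
\item\label{Y6} If $w\in N(v)$, then the group $K_vK_w$ is transitive on $\Delta(v)$.
\end{enumerate}
\end{proposition}

\paragraph{Remark:}
The odd graph, with $S_{2n-1}$ acting on the $(n-1)$-subsets of a $(2n-1)$-set, satisfies
\ref{Y1}--\ref{Y3}. Our graph $Y$ has the same vertex and arc stabilizers. What the odd graph lacks is
the relation $\Delta$. Later sections use nothing about $Y$ beyond Proposition~\ref{prop:link}, so the
next section can be read independently of them.

\section{Construction of the link}
\label{link}

We first obtain the required local behaviour on a tree. We then pass to a quotient that is primitive.

Let $S_{n-1}$ be the stabilizer of $n$ in $S_n$. We choose a subgroup $R\le S_{n-1}$ of order~$r$, an
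embedding $\iota:R\to S_n$ with transitive image, and an involution $u=(u_1,u_2)$ in
$S_n\times S_{n-1}$ such that $u_1$ has no fixed points.
\begin{itemize}
\item If $r=n$, let $R$ be generated by the product of a transposition and a disjoint $(n/2)$-cycle,
and let $\iota$ send this generator to an $n$-cycle. Let $u_2$ be a product of two disjoint
transpositions. Note that the only involution in $R$ is a transposition.
\item If $(n,r)=(6,24)$, let $R=S_4$, let $\iota$ be its action on the six $2$-subsets of
$\{1,2,3,4\}$, and let $u_2=1$. Note that $\iota(R)$ consists of even permutations, while $u_1$ is odd.
\end{itemize}
Put
\[
 A=S_n\times S_{n-1},\qquad B=S_{n-1}\times S_{n-1},\qquad C=\iota(R)\times R .
\]
In both cases $R$ has no element of order $n-1$, and no $A$-conjugate of $u$ lies in $B\cup C$.

\paragraph{Construction 1}
Let $B^+=B\rtimes\langle\sigma\rangle$ and $C^+=C\rtimes\langle\rho\rangle$, where $\sigma$ and $\rho$
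are involutions that interchange the two factors:
\[
 \sigma(e,f)\sigma=(f,e),\qquad \rho(\iota(e),f)\rho=(\iota(f),e).
\]
Define $\Gamma_0=B^+*_BA*_CC^+$. Let $T$ be the Bass--Serre tree of this amalgam~\cite{Serre}, with its
vertices of degree~$2$ suppressed. Thus $V(T)=\Gamma_0/A$, and we write $a$ for the trivial coset. The
translates of the edge $\{a,\sigma a\}$ are called \emph{red}, and those of $\{a,\rho a\}$ are called
\emph{blue}.

\bigskip

The red neighbours of $a$ form the $A$-set $A/B$, on which $A$ acts through the natural action of its
factor $S_n$. The blue neighbours form the $A$-set $A/C$, which has size $\delta$. The group $\Gamma_0$
is virtually free and not virtually cyclic, so it is a non-elementary hyperbolic group. The subgroups
$A$, $B^+$ and $C^+$ are the stabilizers of $a$ and of the midpoints of two edges at $a$. Every finite
subgroup of $\Gamma_0$ fixes a point of $T$, and is therefore conjugate into one of these three.

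Fix an $(n-1)$-cycle $t\in S_{n-1}$, and put $\tau=(1,t)$ and $\tau'=(t,1)=\sigma\tau\sigma$.

\begin{lemma}\label{lem:tree}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The only point of $T$ (midpoints of edges included) that is fixed by $u$ is $a$.
\item The vertices fixed by $\tau$ are $a$ and its red neighbours. In particular, $\tau$ and $\tau'$
fix only finitely many vertices.
\item Every nontrivial normal subgroup of $A$ contains $\tau$ or $\tau'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fixed sets in a tree are connected, and $u$ fixes no edge at $a$. This gives~(i).

Let $t'\in S_{n-1}$ be any $(n-1)$-cycle. As $R$ has no element of order $n-1$, neither $(1,t')$ nor
$(t',1)$ fixes a blue neighbour of $a$. The former fixes all red neighbours of $a$, and the latter
fixes exactly one. A red neighbour of $a$ has the form $b=\alpha\sigma a$ with $\alpha\in A$, and
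$(\alpha\sigma)^{-1}\tau(\alpha\sigma)$ has the form $(t',1)$. Hence $a$ is the only neighbour of $b$
fixed by $\tau$, and (ii) follows.

Since $A$ has trivial centre, a nontrivial normal subgroup meets one of the two factors nontrivially.
As $n-1\ge5$, it contains the alternating subgroup of that factor. The cycle $t$ is an even
permutation, so (iii) holds.
\end{proof}

We shall use the following result. It combines Theorems~1 and~3 of Minasyan~\cite{Min}; for finite $U$
it is due to Ol'shanskii~\cite{Ol}. Recall that a subgroup is \emph{non-elementary} if it is not
virtually cyclic.

\begin{theorem}\label{thm:OM}
Let $\Gamma$ be a hyperbolic group, and let $H\le\Gamma$ be a non-elementary subgroup that normalizes
no nontrivial finite subgroup of\/ $\Gamma$. Let $U\subseteq\Gamma$ be the union of a finite set and
finitely many quasiconvex subgroups $U_j$, where $H\cap gU_jg^{-1}$ has infinite index in $H$ for all
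$j$ and all $g\in\Gamma$. Then there is an epimorphism $\psi$ from $\Gamma$ onto a non-elementary
hyperbolic group $\Gamma'$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi(H)=\Gamma'$, and $\psi$ is injective on $U$;
\item two elements of $U$ whose images are conjugate in $\Gamma'$ are conjugate in $\Gamma$;
\item $C_{\Gamma'}(\psi(q))=\psi(C_\Gamma(q))$ for every $q\in U$;
\item every element of finite order in $\Gamma'$ is the image of an element of finite order.
\end{enumerate}
\end{theorem}

Two further facts about a hyperbolic group $\Gamma$ are needed. First, centralizers of elements are
quasiconvex~\cite[Chapter~III.$\Gamma$.3]{BH}. Second, if $H$ is as in Theorem~\ref{thm:OM}, then no
nontrivial element of $\Gamma$ centralizes a subgroup of finite index in $H$. Indeed, such an element
lies in the maximal elementary subgroup containing $h$, for every $h\in H$ of infinite order. The
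intersection of these subgroups is the largest finite subgroup normalized by
$H$~\cite[Proposition~1]{Ol}, and here it is trivial.

Let $Q=A\cup B^+\cup C^+$, and let $P$ be the finite set of all $g\in\Gamma_0$ such that $ga$ has
distance at most $2$ from $a$ in $T$. Then $Q\subseteq P$. We call an epimorphism
$\phi:\Gamma_0\to\Gamma$ \emph{good} if $\Gamma$ is a non-elementary hyperbolic group and the following
conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\phi$ is injective on $P$, and on $C_{\Gamma_0}(q)$ for each $q\in Q\setminus\{1\}$.
\item\label{G2} Each element of finite order in $\Gamma$ is conjugate to an element of $\phi(Q)$.
\item\label{G3} If $q,q'\in Q$ and $g\phi(q)g^{-1}=\phi(q')$, then $g$ has a preimage $g_0$ with
$g_0qg_0^{-1}=q'$.
\end{enumerate}
The identity map of $\Gamma_0$ is good. For a good $\phi$ we identify $Q$ with its image. An element
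$q\in A$ fixes the coset $gA$ exactly when $g^{-1}qg\in A$, so \ref{G3} has this consequence:
\begin{equation}\label{eq:fix}
 \text{each fixed point of $q\in A$ in $\Gamma/A$ is the image of one in $\Gamma_0/A$.}
\end{equation}

\begin{lemma}\label{lem:suitable}
Let $\phi:\Gamma_0\to\Gamma$ be good, and let $h\in\Gamma\setminus A$. Then $H=\langle A,h\rangle$ is
non-elementary and normalizes no nontrivial finite subgroup of\/ $\Gamma$.
\end{lemma}

\begin{proof}
We first claim that an involution $v\in\Gamma$ for which $\langle u,v\rangle$ is finite must lie in
$A$. We may assume that $v\ne u$. By \ref{G2} we have $uv=kqk^{-1}$ with $k\in\Gamma$ and
$q\in Q\setminus\{1\}$. The involution $k^{-1}uk$ inverts $q$, so by \ref{G3} it has a preimage $u_0$
that inverts $q$. Now $u_0^2$ centralizes $q$ and lies in the kernel of $\phi$, whence $u_0^2=1$ by
\ref{G1}. Thus $\langle u_0,q\rangle$ is a finite subgroup of $\Gamma_0$, and its image is conjugate to
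$\langle u,v\rangle$. It follows that
\[
 m\langle u,v\rangle m^{-1}\le M\qquad\text{for some $m\in\Gamma$ and $M\in\{A,B^+,C^+\}$.}
\]
By \ref{G3}, $m$ has a preimage $m_0$ with $m_0um_0^{-1}\in M$. Let $p$ be the vertex or midpoint of
$T$, named above, whose stabilizer is $M$. Then $u$ fixes $m_0^{-1}p$, so $m_0^{-1}p=a$ by
Lemma~\ref{lem:tree}(i). Therefore $M=A$ and $m_0\in A$, which proves the claim.

Next, no finite subgroup of $\Gamma$ contains $A$ properly. For if $g$ belongs to a finite subgroup
containing $A$, then $g^{-1}ug\in A$ by the claim. So $u$ fixes $gA$, and $g\in A$ by \eqref{eq:fix} and
Lemma~\ref{lem:tree}(i). In particular, $H$ is infinite.

Suppose that $H$ normalizes a nontrivial finite subgroup $K$. Then $KA$ is a finite group, so $K$ is a
normal subgroup of $A$. By Lemma~\ref{lem:tree}(ii),(iii) and \eqref{eq:fix}, the set of fixed points
of $K$ in $\Gamma/A$ is finite. This set contains the trivial coset and is $H$-invariant. Hence $H$ is
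finite, a contradiction.

Finally, an infinite virtually cyclic group with no nontrivial finite normal subgroup is infinite
cyclic or infinite dihedral. Neither of these contains $A$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\phi:\Gamma_0\to\Gamma$ be good, and let $h\in\Gamma\setminus A$. Then there is an epimorphism
$\psi:\Gamma\to\Gamma'$ such that $\psi\phi$ is good and $\psi(\langle A,h\rangle)=\Gamma'$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:OM} to $H=\langle A,h\rangle$ and
\[
 U=\phi(P)\cup\bigcup_{q\in Q\setminus\{1\}}C_\Gamma(q).
\]
Its hypotheses hold by Lemma~\ref{lem:suitable} and the two facts stated after the theorem. For
$\psi\phi$, condition \ref{G1} follows from (a), and \ref{G2} follows from (d). To verify \ref{G3},
suppose that $g'\in\Gamma'$ conjugates $\psi(q)$ to $\psi(q')$. By (b), some $k\in\Gamma$ conjugates
$q$ to $q'$. By (c), $\psi(k)^{-1}g'=\psi(c)$ for some $c\in C_\Gamma(q)$. So $kc$ is a preimage of $g'$
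that conjugates $q$ to $q'$, and we lift it further using \ref{G3} for $\phi$.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:link}}
List the elements of $\Gamma_0$ as $h_1,h_2,\dots$. We define successive good quotients
$\Gamma_0\to\Gamma_1\to\Gamma_2\to\cdots$. If the image of $h_k$ in $\Gamma_{k-1}$ lies in $A$, put
$\Gamma_k=\Gamma_{k-1}$. Otherwise obtain $\Gamma_k$ by applying Lemma~\ref{lem:step} to that image.
Let $F$ be the quotient of $\Gamma_0$ by the union of the kernels. Every relation that holds in $F$
holds in some $\Gamma_k$. Therefore $P$ maps injectively into $F$, and \eqref{eq:fix} holds for $F$. By
construction, $A$ together with any element outside $A$ generates $F$, so $F$ is primitive on $F/A$.

Let $Y$ be the graph on $F/A$ whose edges are the images of the red edges of $T$. Let $\Delta$ consist
of the images of the blue edges, taken in both directions. We have just proved \ref{Y1}, and it implies
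that $Y$ is connected. Since $PA=P$, the ball of radius $2$ about $a$ in $T$ maps injectively into
$F/A$. It follows that $Y$ is $n$-regular and triangle-free, and that \ref{Y4} holds.

The group $F$ is transitive on ordered pairs of adjacent vertices. The first factor of $B$ induces the
full symmetric group on $N(a)\setminus\{\sigma a\}$, and the second acts trivially on $N(a)$.
Conjugating by $\sigma$, we see that their roles are reversed on $N(\sigma a)$. This proves \ref{Y2},
and shows that
\[
 K_a=1\times S_{n-1},\qquad K_{\sigma a}=S_{n-1}\times1 .
\]
As $\tau\in K_a$, property \ref{Y3} follows from Lemma~\ref{lem:tree}(ii) and \eqref{eq:fix}.

The subgroup $1\times R$ of $K_a$ lies in $C$, so it fixes $\rho a$. Its conjugate by $\rho$ is
$\iota(R)\times1$, which is transitive on $N(a)$. Hence $1\times R$ is transitive on $N(\rho a)$, and
\ref{Y5} holds. Finally, the transitivity of $\iota(R)$ gives $S_n=S_{n-1}\,\iota(R)$, and so $A=BC$.
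Thus $K_aK_{\sigma a}=B$ is transitive on $\Delta(a)=A/C$, which is \ref{Y6}.
\end{proofof}

\section{The square complex and its automorphisms}
\label{complex}

The square complexes in this section have vertices of types $0$, $1$ and $2$. Vertices of type $0$ are
called \emph{points}, and the others are called \emph{hubs}. Every edge joins a point to a hub, and the
types around every square are $0,1,0,2$. The \emph{link} $\Lk(v)$ of a vertex $v$ is the graph whose
vertices are the neighbours of $v$ and whose edges are the squares containing $v$.

Let $L_0$ be the graph $K_{n,n}$, with one side of type~$1$ and the other of type~$2$. Let $L_1$ and
$L_2$ be copies of $Y$ with all vertices of type~$0$. For a vertex $v$ of type $i$ we write $L(v)=L_i$.
All three graphs are $n$-regular and triangle-free. By the \emph{star} of a clique in one of them we
mean the subgraph formed by the edges that meet the clique.

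\begin{lemma}\label{lem:X}
There is a simply connected square complex $X$ as above in which $\Lk(v)$ is isomorphic to $L(v)$,
with types preserved, for every vertex $v$.
\end{lemma}

\begin{proof}
We build complexes $X_1\subset X_2\subset\cdots$, where the vertices of $X_k$ are arranged in levels
$0,\dots,k$ and the following hold.
\begin{itemize}
\item Edges join consecutive levels, and the levels around a square are of the form $j-1,j,j+1,j$. A
vertex of positive level has one or two neighbours on the previous level. If it has two, it is the top
of exactly one square.
\item The neighbours of each vertex $v$ of level less than $k$ are labelled bijectively by the vertices
of $L(v)$, with types preserved. Below level $k-1$, the labelling is an isomorphism $\Lk(v)\to L(v)$.
On level $k-1$, the edges of $\Lk(v)$ correspond exactly to those edges of $L(v)$ that meet the label
of a neighbour on level $k-2$.
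\end{itemize}
Let $X_1$ consist of a point with $n$ pendant hubs of each type. Given $X_k$, we proceed in two steps.

First, let $v$ lie on level $k-1$. For each edge of $L(v)$ that joins the labels of two vertices $w,w'$
of level $k$, add a new vertex $z$ of the appropriate type on level $k+1$, together with a square
$vwzw'$. This completes the links on level $k-1$. In particular, each edge between levels $k-1$ and $k$
now lies in exactly $n$ squares.

Second, let $w$ lie on level $k$. In its current link, the one or two neighbours on level $k-1$ form a
clique and have degree $n$. Every other vertex of this link was added in the first step, and is a leaf
attached to that clique. So the link is isomorphic, with types preserved, to the star of a clique in
$L(w)$. Label it accordingly. For each unused vertex of $L(w)$, attach to $w$ a new pendant vertex of
that type on level $k+1$, carrying that label.

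The result $X_{k+1}$ has the required properties, and it collapses onto $X_k$. Hence the union $X$ is
simply connected and has the prescribed links.
\end{proof}

The links of $X$ are simple and triangle-free, so $X$ is a CAT(0) square complex by Gromov's
criterion~\cite[Chapter~II.5]{BH}. By a theorem of Chepoi~\cite{Chepoi}, its $1$-skeleton is a median
graph whose $4$-cycles are exactly the boundaries of the squares. Distances in $X$ are measured in this
graph, which is bipartite.

Given a \emph{base vertex} $o$, call a neighbour of $v$ \emph{lower} if it is closer to $o$ than $v$
is, and \emph{upper} otherwise. We use two standard properties of median graphs, valid for every $o$.
The distances from $o$ around a square are of the form $j-1,j,j+1,j$. Any two lower neighbours of $v$
lie on a square with $v$. Consequently, the lower neighbours of a vertex $v\ne o$ form a clique of size
$1$ or $2$ in $\Lk(v)$, and we have the following rule.

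\begin{quote}
$(*)$ An upper neighbour $w$ of $v$ has a second lower neighbour if and only if $w$ is adjacent in
$\Lk(v)$ to a lower neighbour of $v$. In that case the second lower neighbour is the fourth vertex of
the corresponding square.
\end{quote}

\paragraph{Construction 2}
For each hub $y$, fix an identification of $\Lk(y)$ with $Y$. Then the groups $K_v$ and the relation
$\Delta$ make sense in the link of each hub. Let $v$ and $v'$ be vertices of the same type. If they are
points, an isomorphism $\Lk(v)\to\Lk(v')$ is \emph{admissible} when it preserves types. If they are
hubs, it is \emph{admissible} when it is given by an element of $F$. Let $G$ be the group of all
type-preserving automorphisms of $X$ that induce admissible isomorphisms on all links.

\bigskip

The following holds for hubs by \ref{Y2}, and it is clear for points.

\begin{quote}
$(**)$ Let $v,v'$ have the same type, and let $I\subseteq\Lk(v)$ and $I'\subseteq\Lk(v')$ be nonempty
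cliques. Every type-preserving isomorphism from the star of $I$ to the star of $I'$ that maps $I$ onto
$I'$ extends to an admissible isomorphism.
\end{quote}

\begin{lemma}\label{lem:extend}
Fix a base vertex $o$, and let $W\ni o$ be a set of vertices that contains all lower neighbours of its
members. For each $v\in W$, let there be given a vertex $g(v)$ of the same type and an admissible
isomorphism $g_v:\Lk(v)\to\Lk(g(v))$. Suppose that whenever $v,w\in W$ are adjacent, we have
$g_v(w)=g(w)$, and $g_v$ and $g_w$ agree on the squares containing the edge $vw$. Then some element of
$G$ induces all the maps $g_v$.
\end{lemma}

\begin{proof}
We add the missing vertices to $W$ in order of their distance from $o$. Vertices at the same distance
are nonadjacent and can be treated simultaneously. So let $w\notin W$ have all its lower neighbours in
$W$. No upper neighbour of $w$ lies in $W$.

If $w$ has only one lower neighbour $v$, put $g(w)=g_v(w)$. The map $g_v$ sends the squares containing
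$vw$ bijectively to those containing $g(v)g(w)$. This is an isomorphism from the star of $v$ in
$\Lk(w)$ to the star of $g(v)$ in $\Lk(g(w))$. Let $g_w$ be an admissible extension, as given by
$(**)$.

If $w$ has two lower neighbours $v,v'$, then there is a square $bvwv'$, and $b\in W$. The maps $g_b$,
$g_v$ and $g_{v'}$ all send it to the same square, three of whose vertices are $g(b)$, $g(v)$ and
$g(v')$. Let $g(w)$ be the fourth vertex, so that $g(w)=g_v(w)=g_{v'}(w)$. Together, $g_v$ and $g_{v'}$
determine an isomorphism from the star of $\{v,v'\}$ in $\Lk(w)$ to the star of $\{g(v),g(v')\}$ in
$\Lk(g(w))$. Again we extend it by $(**)$.

In the end we obtain a map $g:X\to X$ of square complexes that induces an admissible isomorphism on
every link. Such a map is a covering, and $X$ is simply connected. Thus $g$ is an automorphism, and
$g\in G$.
\end{proof}

\begin{corollary}\label{cor:G}
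The group $G$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every admissible isomorphism between two links is induced by an element of $G$. In particular,
$G$ is transitive on the vertices of each type.
\item Let $v$ be a neighbour of $w$. Let $f$ be an admissible automorphism of\/ $\Lk(w)$ that fixes $v$
and all neighbours of $v$ in $\Lk(w)$. Then some $g\in G$ fixes $w$, induces $f$ on $\Lk(w)$, and fixes
every vertex that is closer to $v$ than to $w$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:extend} with $W=\{o\}$. For (ii), take $o=v$, and let $W_0$ be the set of
vertices that are closer to $v$ than to $w$. By the triangle inequality, $W_0$ contains the lower
neighbours of its members. The only neighbour of $w$ in $W_0$ is $v$, which is also its only lower
neighbour. So Lemma~\ref{lem:extend} applies to $W=W_0\cup\{w\}$, with identity maps on $W_0$ and the
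map $f$ at $w$.
\end{proof}

\section{The digraph}
\label{digraph}

A \emph{$k$-route} is a walk $x_0,y_1,x_1,\dots,y_k,x_k$ in $X$ such that the $y_i$ are hubs of
alternating types and $(x_{i-1},x_i)\in\Delta$ in $\Lk(y_i)$ for each $i$. We call it \emph{positive}
if $y_1$ has type~$1$. For $1\le i<k$, the hubs $y_i$ and $y_{i+1}$ are adjacent in $\Lk(x_i)$. We write
$w_i$ for the fourth vertex of the square containing $y_i,x_i,y_{i+1}$. It is a neighbour of $x_i$ in
both $\Lk(y_i)$ and $\Lk(y_{i+1})$.

\paragraph{Construction 3}
Let $D$ be the digraph whose vertices are the points of $X$, with an arc from $x$ to $x'$ whenever
there is a positive $2$-route from $x$ to $x'$. The group $G$ acts on $D$ by automorphisms.

\begin{lemma}\label{lem:route}
Consider a $k$-route, and take $x_0$ as the base vertex. For $1\le i\le k$, the only lower neighbour of
$x_i$ is $y_i$. For $1\le i<k$, the lower neighbours of $y_{i+1}$ are $x_i$ and $w_i$. In particular,
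every route is a shortest path.
\end{lemma}

\begin{proof}
We argue by induction on $i$. Assume that $x_{i-1}$ is a lower neighbour of $y_i$, as is the case for
$i=1$. Then every lower neighbour of $y_i$ is equal or adjacent to $x_{i-1}$ in $\Lk(y_i)$. By
\ref{Y4}, $x_i$ is neither equal nor adjacent to any of them. So $x_i$ is an upper neighbour of $y_i$,
and by $(*)$ it has no other lower neighbour. It follows that $y_{i+1}$ is an upper neighbour of $x_i$.
As $y_{i+1}$ is adjacent to $y_i$ in $\Lk(x_i)$, rule $(*)$ shows that its lower neighbours are $x_i$
and $w_i$.
\end{proof}

\begin{lemma}\label{lem:degree}
The digraph $D$ is infinite and loopless, and all its in-degrees and out-degrees equal $(n\delta)^2$.
\end{lemma}

\begin{proof}
The first two assertions hold because routes are shortest paths and can always be prolonged. There are
$(n\delta)^2$ positive $2$-routes starting at a given point $x_0$, and we show that each is determined
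by its end $x_2$. By Lemma~\ref{lem:route}, $x_2$ determines $y_2$, and $y_2$ determines the pair
$\{x_1,w_1\}$. By \ref{Y4}, only one member of this pair is $\Delta$-related to $x_2$ in $\Lk(y_2)$. So
$x_1$ is determined, and it determines $y_1$. Since $\Delta$ is symmetric, the reverse of a route is a
route, and the same count gives the in-degree.
\end{proof}

\begin{lemma}\label{lem:hat}
For each $k\ge1$, the group $G$ is transitive on positive $k$-routes. Hence $D$ is highly
arc-transitive.
\end{lemma}

\begin{proof}
For $k=1$ this follows from Corollary~\ref{cor:G}(i) and \ref{Y4}. For the induction step, it is enough
to consider two $(k+1)$-routes with a common initial part $x_0,y_1,\dots,y_k,x_k$. Suppose they
continue with $y_{k+1},x_{k+1}$ and with $y'_{k+1},x'_{k+1}$, and let $w_k$ and $w'_k$ be the
corresponding fourth vertices. By Lemma~\ref{lem:route}, $y_i$ is the only common neighbour of
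$x_{i-1}$ and $x_i$. So any element of $G$ that fixes $x_0,\dots,x_k$ fixes the whole initial part.

We first match the hubs. By \ref{Y5}, applied in $\Lk(y_k)$, some $f\in K_{x_{k-1}}$ fixes $x_k$ and
maps $w_k$ to $w'_k$. Each of $x_0,\dots,x_{k-1}$ is closer to $x_{k-1}$ than to $y_k$. So by
Corollary~\ref{cor:G}(ii), $f$ is induced by some $g\in G$ that fixes $y_k$ and $x_0,\dots,x_k$. This
$g$ maps the square containing $x_k,y_k,w_k$ to the square containing $x_k,y_k,w'_k$. Hence it maps
$y_{k+1}$ to $y'_{k+1}$. We may therefore assume that $y_{k+1}=y'_{k+1}=y$.

Now we match the points. Let $j<k$, and apply Lemma~\ref{lem:route} to the part of the route that
starts at $x_j$. It shows that $x_j$ is closer to each of $x_k$ and $w_k$ than to $y$. Consider the
groups $K_{x_k}$ and $K_{w_k}$ acting on $\Lk(y)$. Both fix $x_k$. By Corollary~\ref{cor:G}(ii), each
element of either group is thus induced by an element of $G$ that fixes $y$ and $x_0,\dots,x_k$. By
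\ref{Y6}, a product of two such elements maps $x_{k+1}$ to $x'_{k+1}$. This completes the induction.

For $s\ge1$, every $s$-arc of $D$ has the form $(x_0,x_2,\dots,x_{2s})$ for some positive $2s$-route.
So $G$ is transitive on $s$-arcs. It is transitive on vertices by Corollary~\ref{cor:G}(i).
\end{proof}

\begin{lemma}\label{lem:primitive}
The group $G$ is primitive on the points of $X$.
\end{lemma}

\begin{proof}
Let $\equiv$ be a $G$-invariant equivalence relation on the points, and suppose that $o\equiv x$ with
$o\ne x$. We claim that some hub has two distinct equivalent neighbours. Take $o$ as the base vertex,
and note that $gx\equiv x$ for every $g\in G$ that fixes $o$.

Suppose first that $x$ has only one lower neighbour $y$. As $y$ is a hub, $y\ne o$, so $y$ has a lower
neighbour $v$. By $(*)$, $x$ is neither equal nor adjacent to $v$ in $\Lk(y)$. By \ref{Y3}, some element
of $K_v$ moves $x$. By Corollary~\ref{cor:G}(ii), it is induced by some $g\in G$ that fixes $o$ and $y$.
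Then $x$ and $gx$ are the required neighbours of $y$.

Suppose next that $x$ has two lower neighbours $y,y'$, so that there is a square $wyxy'$. If $w=o$,
then $o$ and $x$ are both neighbours of $y$, and the claim holds. Otherwise $w$ has a lower neighbour
$v$, and we may assume that $v$ has the same type as $y$. Choose a neighbour $y''$ of $w$ of this type,
different from $v$ and $y$. The transposition of $y$ and $y''$ is an admissible automorphism of
$\Lk(w)$ that fixes $v$ and its neighbours. By Corollary~\ref{cor:G}(ii), it is induced by some
$g\in G$ that fixes $o$, $w$ and $y'$. This $g$ maps $wyxy'$ to a different square on the edge $wy'$.
So $x$ and $gx$ are distinct neighbours of $y'$, and the claim is proved.

Let the hub given by the claim have type $i$. Its stabilizer in $G$ acts on its link as $F$ does on
$Y$, so by \ref{Y1} all its neighbours are equivalent. By transitivity, the same is true of every hub
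of type $i$. Now let $y$ be a hub of the other type. Two points that are adjacent in $\Lk(y)$ lie on a
square, and hence have a common neighbour of type $i$. Since $Y$ is connected, all neighbours of $y$
are equivalent as well. Since $X$ is connected, $\equiv$ is universal.
\end{proof}

\begin{proofof}{Theorem~\ref{main}}
By Lemmas~\ref{lem:degree}--\ref{lem:primitive}, $D$ is infinite, highly arc-transitive and primitive.
Its in- and out-degrees are $(n!/r)^4$. This is $((n-1)!)^4$ when $r=n$, and $30^4$ when
$(n,r)=(6,24)$.

Consider the equivalence relation on $V(D)$ generated by having a common out-neighbour. It is invariant
and is not equality, so it is universal. If two vertices have a common out-neighbour, then all arcs
leaving them lie in one reachability class. Hence the reachability relation is universal. The statement
about ends follows from Proposition~\ref{prop:ends} below.
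\end{proofof}

\section{Ends and degrees}
\label{ends}

We use the following consequence of the main result of M\"oller~\cite{Moller}. If a connected, locally
finite, primitive graph has more than one end, then its automorphism group preserves some connected
graph with a cut vertex on the same vertex set. The deduction below may well be known to experts.

\begin{proposition}\label{prop:ends}
Every infinite, locally finite, primitive, $2$-arc transitive digraph $D$ with at least one arc has
exactly one end.
\end{proposition}

\begin{proof}
By primitivity, $D$ is connected. Suppose that it has more than one end, and put $\Gamma=\Aut(D)$.
Apply M\"oller's result to the underlying graph of $D$, and let $\Lambda$ be the digraph formed by one
$\Gamma$-orbit of oriented edges of the graph obtained. Then $\Lambda$ is connected by primitivity, and
it has a cut vertex $x$. It is not a two-way-infinite directed path, since that digraph is imprimitive.
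So, after reversing its arcs if necessary, we may assume that $\Lambda$ has in-degree at least~$2$.

As in the previous proof, any two vertices are joined in $\Lambda$ by a walk of the form
$x_0\to v_1\leftarrow x_1\to\cdots\leftarrow x_m$. Take a shortest such walk from $x_0=x$ to an
in-neighbour of $x$. It never returns to $x$. Hence some component of $\Lambda-x$ contains both an
out-neighbour and an in-neighbour of $x$. Every component contains a neighbour of $x$, and the
stabilizer $\Gamma_x$ is transitive on the out-neighbours and on the in-neighbours. Therefore
$\Gamma_x$ permutes the components of $\Lambda-x$ transitively.

It follows that each component contains both an in-neighbour and an out-neighbour of $x$ in $D$. So $D$
has a $2$-arc $(v,x,w)$ with $v$ and $w$ in the same component, and another with $v$ and $w$ in
different components. No automorphism maps the first to the second, a contradiction.
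\end{proof}

In one respect Theorem~\ref{main} falls short of~\cite[Theorem~2.1]{DMS}, which covers every composite
degree. Every positive integer divides one of our degrees, but the smallest of them is
$30^4=810\,000$. The only restrictions we know are those inherited from universal reachability: the
in-degree must equal the out-degree, and their common value must be composite. We have neither
constructed an example of small degree nor excluded any composite degree.

\begin{question}
For which composite $d$ is there a primitive highly arc-transitive digraph with all in-degrees and
out-degrees equal to $d$? In particular, is there one for $d=4$?
\end{question}

\end{document}
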